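\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
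\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Dirac point electron in the naked Kerr--Newman spacetime:\\ unitary dynamics in spite of closed timelike curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dirac's equation is studied on the two-sheeted hyper-extremal Kerr--Newman spacetime with Newton's constant $G>0$, where closed timelike curves pass through every point. For small $G$, and with no restriction on the angular modes, the conserved charge is shown to be positive definite on all solutions that grow at most like $\exp(c\,a|t|/GQ^2)$. These solutions form a Hilbert space on which time evolution is unitary. The Hamiltonian has infinitely many bound states and a unitary scattering operator, and the zero-gravity theory is recovered as $G\to0$. The growth threshold is sharp up to the constant $c$. Moreover, for every $G>0$ there are infinitely many growing modes, and they obey a Weyl law whose coefficient is an integral over Carter's time machine.
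\end{abstract}

\section{Introduction}

Dirac's equation on the Kerr--Newman spacetimes has been known to separate since the work of Chandrasekhar \cite{Cha} and Page \cite{Pag} in 1976. Outside the event horizon of a black hole it has a well-developed theory; see e.g.\ \cite{FKSY1,FKSY2,WY}. But the mass, charge and spin of a proton belong to the hyper-extremal sector, where the ring singularity is naked. Carter \cite{Car} showed that the orbits of the axial Killing field are timelike in a region near the ring, the \emph{time machine}, and that in this sector closed timelike curves pass through every point. There is no Cauchy surface, and the conserved ``total probability'' of a bispinor can be negative. The usual construction of a Hilbert space and a Hamiltonian therefore fails at its first step.

Kiessling and Tahvildar-Zadeh \cite{KT} avoided this difficulty by sending Newton's constant $G$ to zero. The time machine then disappears, while the two sheets and the electromagnetic field remain. They found a continuum with a gap, and bound states in the gap. They also asked what happens when $G$ is switched on again; this is the first part of their Problem 7. In a later paper with Ling \cite{KLT} they classified the zero-gravity bound states for small ring radius and charge, and noted that they knew of no definitive treatment of Dirac's equation on the acausal Kerr--Newman spacetimes. Separated solutions on these spacetimes have been discussed in the physics literature, e.g.\ in \cite{NSS}, but we are not aware of any construction of a dynamics.

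The earlier work on linear fields near closed timelike curves points in two directions. Friedman and Morris \cite{FM} proved existence and restricted uniqueness theorems for massless fields on certain static wormhole time machines, and Bachelot \cite{Bac} developed a scattering theory for the scalar wave equation on a class of smooth stationary axisymmetric acausal spacetimes. On the other hand, Dotti, Gleiser, Ranea-Sandoval and Vucetich \cite{DGRV,DGR} found axisymmetric, exponentially growing solutions of the Teukolsky equation on naked Kerr spacetimes and beyond the Cauchy horizon of Kerr black holes. In \cite{DGR} the time machine is suggested as their cause.

In this paper we show that for the massive, charged Dirac field on the naked Kerr--Newman spacetime both things happen, and that for weak gravity they are separated by a wide gap. There are growing modes, with unbounded growth rates, but every growth rate is at least of order $1/\tau$, where
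\[
\tau:=GQ^2/a .
\]
Here $Q$ is the charge and $a$ the ring radius. Every solution that grows more slowly is in fact bounded in the mean and has positive total probability. These solutions carry a unitary quantum mechanics, with bound states and scattering states, which tends to the zero-gravity theory as $G\to0$. No part of the spacetime is removed, and no boundary condition is chosen at the ring. The acausality shows itself in a response that precedes its source, and this precursor decays exponentially on the time scale $\tau$. The picture resembles that of the Lorentz--Dirac equation, whose runaway solutions can be excluded at the price of a short pre-acceleration \cite{Dir,Spo}.

The positive results rest on one inequality, Proposition \ref{prop:key}, which is uniform in the energy and in the angular momentum. It says that the whole real spectrum is of positive type, a notion we take from Langer, Markus and Matsaev \cite{LMM}. We prove it by magnifying a neighborhood of the ring and using a virial identity there.

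Section 2 contains the statements. The inequality is proved in section 3, and the four main theorems in sections 4 to 7. Section 8 lists open problems.

\section{Formulation of the main results}

\subsection{Dirac's equation on the naked Kerr--Newman spacetime}

\subsubsection{The spacetime}
We use units in which $\hbar$ and the speed of light equal $1$. Fix $a>0$, $M\ge0$ and $Q>0$, and let the electron have mass $m>0$ and charge $-e<0$. Put
\[
\varpi^2=r^2+a^2,\qquad \rho=r+ia\cos\theta,\qquad \Delta=\varpi^2-2GMr+GQ^2 .
\]
The Kerr--Newman metric is
\[
ds^2=\frac{\Delta}{|\rho|^2}(dt-a\sin^2\theta\,d\varphi)^2-\frac{\sin^2\theta}{|\rho|^2}(a\,dt-\varpi^2d\varphi)^2-\frac{|\rho|^2}{\Delta}dr^2-|\rho|^2d\theta^2,
\]
and the potential is $-Qr|\rho|^{-2}(dt-a\sin^2\theta\,d\varphi)$. The singularity is naked if $G^2M^2<a^2+GQ^2$, in particular for small $G$. Then $\Delta>0$, and $r$ ranges over all of $\RR$. The ring is at $(r,\theta)=(0,\pi/2)$. It lies inside the time machine, whose meridional section is
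\[
\cT:=\{(r,\theta):\ a^2\Delta\sin^2\theta>\varpi^4\}.
\]

\subsubsection{The equation}
Let $\al^1,\al^2,\al^3,\beta$ be the Dirac matrices in the Weyl representation, and let $\beta'=i\beta\,\mathrm{diag}(1,1,-1,-1)$. These five matrices are anticommuting Hermitian involutions. As in \cite{KT} we refer the bispinor $\Psi$ to Carter's symmetric frame and work with
\[
\psi=\Delta^{1/4}(\sin\theta)^{1/2}\,\mathrm{diag}(\bar\rho,\bar\rho,\rho,\rho)^{1/2}\,\Psi,
\]
which is single-valued in $(r,\theta)$ and is a sum of modes $e^{i\ka\varphi}$ with $\ka\in\mathbb Z+\frac12$. Dirac's equation takes the well-known form \cite{Cha,Pag,FKSY1}
\begin{equation}\label{eq:dirac}
\cP\psi:=\fH\psi-iW\p_t\psi=0 .
\end{equation}
With $g:=\Delta^{-1/2}$ and $\fA:=-i\al^1\p_\theta+\ka\csc\theta\,\al^2$, the operators act on the mode $\ka$ by
\begin{align}
\fH_\ka&=-i\al^3\p_r+g\fA+mg\,(r\beta+a\cos\theta\,\beta')+g^2(a\ka-eQr),\label{eq:H}\\
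W&=g^2\varpi^2+ga\sin\theta\,\al^2=w_+\Pi_++w_-\Pi_- .\label{eq:W}
\end{align}
Here $\Pi_\pm=\frac12(1\pm\al^2)$ and $w_\pm=g^2\varpi^2\pm ga\sin\theta$. For $G=0$ we write $\fH_0$ and $W_0$; these are the operators $\fH$ and $\hat M$ of \cite{KT}. The matrix $W$ is bounded and $w_+$ has a positive lower bound, but $w_-<0$ on $\cT$. For fixed $\ka$, equation \eqref{eq:dirac} is hyperbolic outside $\overline\cT$ and elliptic in $\cT$.

Let $L^2_\ka=L^2(\RR\times(0,\pi),dr\,d\theta;\CC^4)$ and $L^2=\bigoplus_\ka L^2_\ka$, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. The operator $\fA$ is essentially self-adjoint on $C_c^\infty(0,\pi)^4$, and its closure has compact resolvent \cite{WY}. Hence $-i\al^3\p_r+g\fA$ is an orthogonal sum, over the eigenspaces of $\fA^2$, of Dirac operators on the line with bounded potentials. Its square is
\begin{equation}\label{eq:square}
-\p_r^2+g^2\fA^2-ig'\al^3\fA,\qquad\text{where } |g'|\le Cg^2 .
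\end{equation}
It follows that $\fH_\ka$ is self-adjoint on the domain
\[
\cD_\ka=\{\xi\in L^2_\ka:\ \p_r\xi,\ \varpi^{-1}\fA\xi\in L^2_\ka\},
\]
which does not depend on $G$. This domain lies in $H^1_{\rm loc}$ and embeds compactly in $L^2(|r|<R)$ for every $R$. We put
\[
\fH=\bigoplus_\ka\fH_\ka,\qquad P(E)=\fH-EW,\qquad P_\ka(E)=\fH_\ka-EW .
\]

For $\psi,h\in L^2_{\rm loc}(\RR_t;L^2)$, the equation $\cP\psi=h$ means that $\ip{\fH\xi}{\psi}-i\p_t\ip{W\xi}{\psi}=\ip{\xi}{h}$ as distributions in $t$, for all $\xi\in D(\fH)$. A \emph{solution} is such a $\psi$ with $h=0$. Square integrability is all that is required at the ring: a logarithmic cutoff in the $(r,\theta)$ plane shows that a square-integrable solution off the ring is a solution across it.

If two solutions are mollified in time, they become smooth functions of $t$ with values in $D(\fH)$. Differentiating, and then removing the mollifier, we see that
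\[
[\psi,\phi]:=\ip{\psi(t)}{W\phi(t)}
\]
is almost everywhere constant. The \emph{charge} $[\psi,\psi]$ is the flux of the Dirac current through a slice $t=\mathrm{const}$.

\subsubsection{Norms}
We introduce the small parameter and the positive weight
\[
\ell:=\sqrt G\,Q/a,\qquad N:=W_0+\ell^2,
\]
so that $\tau=a\ell^2$. We write $\|\xi\|_N^2=\ip{\xi}{N\xi}$ and $\|\xi\|_{N^{-1}}^2=\ip{\xi}{N^{-1}\xi}$. For fixed $G>0$ both norms are equivalent to $\|\xi\|$; their purpose is to make constants independent of $G$. For $\si>0$ let $\cX_\si$ be the Hilbert space of functions $\psi:\RR\to L^2$ with
\[
\nn{\psi}_\si^2:=\si\int_\RR e^{-2\si|t|}\,\|\psi(t)\|_N^2\,dt<\infty .
\]

\subsection{Statement of the Main Theorems}

\subsubsection{Unitary dynamics}
\begin{thm}\label{thm:unitary}
There are $G_0,c,C>0$, depending only on $a,M,Q,m,e$, such that the following holds for $0<G<G_0$. Let $\si_*=c/\tau$, and let $\cH_G$ be the space of all solutions of \eqref{eq:dirac} in $\cX_{\si_*}$.
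\begin{enumerate}
\item[(a)] For all $\psi\in\cH_G$, $s\in\RR$ and $0<\si\le\si_*$,
\begin{equation}\label{eq:equiv}
C^{-1}[\psi,\psi]\le\nn{\psi(\cdot+s)}_\si^2\le C[\psi,\psi].
\end{equation}
With the inner product $[\cdot,\cdot]$, the space $\cH_G$ is a Hilbert space. Time translation is a strongly continuous unitary group on it: $\psi(\cdot+s)=e^{-isH_G}\psi$, with $H_G$ self-adjoint.
\item[(b)] For $0<|\Im E|\le\si_*$ the operator $P(E)$ is invertible, and
\[
\|P(E)^{-1}F\|_N\le C\,|\Im E|^{-1}\|F\|_{N^{-1}} .
\]
\item[(c)] If $h\in L^2(\RR;L^2)$ has compact support in time, then $\cP\psi=h$ has exactly one solution with $e^{-\si_*t}\psi\in L^2(\RR;L^2)$. This solution satisfies $e^{-\si t}\psi\in L^2(\RR;L^2)$ for every $\si\in(0,\si_*]$.
\end{enumerate}
\end{thm}

By (a), $\cH_G$ does not depend on the choice of $c$. It consists of all solutions with $\sup_s\int_s^{s+1}\|\psi\|^2dt<\infty$. Part (c) provides a retarded Green's operator. Its values grow subexponentially in the future, and decay in the mean like $e^{-c|t|/\tau}$ in the past. With the charge and spin of the proton one has $\ell\approx10^{-20}$ and $\tau\approx10^{-64}$ seconds. We have not computed a numerical value for $G_0$.

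\subsubsection{Spectrum and scattering}
The Hamiltonian $H_G$ is the orthogonal sum of its azimuthal parts $H_{G,\ka}$. To describe scattering we need a reference dynamics without a time machine. Choose any real $\chi\in C_c^\infty(\RR)$ such that $W_1:=W+\chi(r)$ is uniformly positive. Then $H_1:=W_1^{-1}\fH$ is self-adjoint for the inner product $\ip{\cdot}{W_1\cdot}$. The group $e^{-itH_1}$ solves an ordinary hyperbolic Cauchy problem, for an equation that agrees with \eqref{eq:dirac} for large $|r|$. Let $\cH_G^{\rm sc}$ and $\cH_1^{\rm sc}$ be the spectral subspaces of $H_G$ and $H_1$ for the set $\{|E|>m\}$.

\begin{thm}\label{thm:spec}
Let $0<G<G_0$.
\begin{enumerate}
\item[(a)] A real number $E$ belongs to $\spec H_{G,\ka}$ if and only if $P_\ka(E)$ is not invertible. The eigenvectors are the solutions $e^{-iEt}\xi$ with $0\ne\xi\in\ker P_\ka(E)$.
\item[(b)] The essential spectrum of $H_{G,\ka}$ is $\RR\setminus(-m,m)$, and the spectrum is purely absolutely continuous in $\{|E|>m\}$. The gap $(-m,m)$ contains infinitely many eigenvalues.
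\item[(c)] There are unitary maps $\Omega_\pm:\cH_G^{\rm sc}\to\cH_1^{\rm sc}$ such that
\[
\lim_{s\to\pm\infty}\int_s^{s+1}\|\psi(t)-e^{-itH_1}\Omega_\pm\psi\|^2\,dt=0\qquad\text{for all }\psi\in\cH_G^{\rm sc}.
\]
\end{enumerate}
\end{thm}

Thus every incoming wave, on either sheet, determines exactly one solution in $\cH_G^{\rm sc}$, and the scattering operator $\Omega_+\Omega_-^{-1}$ is unitary.

\subsubsection{The zero-gravity limit}
Let $\mathsf H=\bigoplus_\ka\mathsf H_\ka$ be the Hilbert space of \cite{KT}, with inner product $\ip{\cdot}{W_0\cdot}$. Define $H_0=\bigoplus_\ka H_{0,\ka}$ by
\[
H_{0,\ka}\xi=W_0^{-1}\fH_0\xi,\qquad D(H_{0,\ka})=\{\xi\in\cD_\ka:\ W_0^{-1}\fH_0\xi\in\mathsf H_\ka\}.
\]
The separated bound states of \cite{KT,KLT} are eigenfunctions of this operator.

\begin{thm}\label{thm:limit}
The operator $H_0$ is self-adjoint, and the following holds as $G\to0$.
\begin{enumerate}
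\item[(a)] For every $f\in\mathsf H$ there are $\psi_G\in\cH_G$ such that $\psi_G\to e^{-itH_0}f$ in $L^2_{\rm loc}(\RR;\mathsf H)$ and $[\psi_G,\psi_G]\to\|f\|^2_{\mathsf H}$.
\item[(b)] Fix $\ka$ and a compact interval in $(-m,m)$ whose end points are not eigenvalues of $H_{0,\ka}$. For small $G$, the operators $H_{G,\ka}$ and $H_{0,\ka}$ have equally many eigenvalues in this interval, counted with multiplicity, and corresponding eigenvalues differ by $O(G)$.
\end{enumerate}
\end{thm}

\subsubsection{The growing modes}
Fix $\ka$. We call $E$ an \emph{unstable frequency} if $\Im E>0$ and $\ker P_\ka(E)\ne\{0\}$. Its multiplicity is the dimension of the space of solutions of the form $e^{-iEt}\sum_{k\le n}t^k\xi_k$, with $n$ arbitrary and $\xi_k\in\cD_\ka$.

\begin{thm}\label{thm:weyl}
\begin{enumerate}
\item[(a)] Let $G>0$ be any value for which the singularity is naked, and let $0<\ep<1$. The number of unstable frequencies with $1\le|E|\le\Lambda$ and $\Im E\ge\ep|E|$, counted with multiplicity, is
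\begin{equation}\label{eq:weyl}
\frac{\Lambda^2}{2\pi}\iint_\cT\frac{a^2\Delta\sin^2\theta-\varpi^4}{\Delta^{3/2}}\,dr\,d\theta+o(\Lambda^2)\qquad(\Lambda\to\infty).
\end{equation}
Along these frequencies $\arg E\to\pi/2$.
\item[(b)] As $G\to0$, the numbers $\tau E$, with $E$ an unstable frequency, converge to the set $\{2i,4i,6i,\dots\}$. That is, every neighborhood of a point of this set contains such a number for all small $G$, and every compact subset of the open upper half plane disjoint from this set contains none for all small $G$.
\end{enumerate}
\end{thm}

Since the growth rates are unbounded, \eqref{eq:dirac} generates no strongly continuous semigroup on a Banach space that contains these modes. A growing mode has charge zero, so (b) shows that Theorem \ref{thm:unitary} is false for every $c>2$. Part (a) also holds for $Q=0<M$, and beyond the Cauchy horizon of a black hole; see Remark \ref{rem:bh}.

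In all proofs we take $a$ as the unit of length. Thus $a=1$, $\tau=\ell^2$, and $GM=O(\ell^2)$.

\section{A positivity estimate}\label{sec:key}

\begin{prop}\label{prop:key}
There are $G_0,C_2>0$ such that for $0<G<G_0$, all $E\in\RR$ and all $\xi\in D(\fH)$,
\begin{equation}\label{eq:key}
\|\xi\|_N^2\le4\ip{\xi}{W\xi}+C_2\,\ell^4\,\|P(E)\xi\|_{N^{-1}}^2 .
\end{equation}
\end{prop}

It is enough to prove this for $\xi\in\cD_\ka$, with constants that do not depend on $\ka$.

\subsection{Magnifying the ring}
Introduce the coordinates
\[
x=\ell^{-1}\int_0^r g\,dr,\qquad y=\ell^{-1}(\theta-\pi/2),\qquad z=(x,y).
\]
Write $B_K=\{|z|<K\}$, $\jz=(1+|z|^2)^{1/2}$, $Z=z\cdot\nabla$ and $\fd=-i\al^3\p_x-i\al^1\p_y$. The operator $\fd$ exchanges the ranges of $\Pi_+$ and $\Pi_-$, and $\fd^2=-\nabla^2$. Put
\[
u=\Pi_+\xi,\qquad v=\ell\,\Pi_-\xi,\qquad \cI_K=\int_{B_K}\big(|u|^2+\jz^2|v|^2\big)\,dz .
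\]

For small $G$ we have $\Delta\ge1$ and $|W-W_0|\le C_0\ell^2$ everywhere. Let $C_1=C_0+1$. Since $W$ and $N$ commute,
\begin{equation}\label{eq:WN}
|\ip{\xi}{W\xi}|\le C_1\|\xi\|_N^2,\qquad\|W\xi\|_{N^{-1}}\le C_1\|\xi\|_N .
\end{equation}
Next, $W-\frac12N\ge\frac12W_0-C_1\ell^2$. On the range of $\Pi_+$ we have $W_0\ge1$. On the range of $\Pi_-$ we have $W_0=1-\sin\theta/\varpi\ge c_0\min(1,\ell^2|z|^2)$ with an absolute $c_0>0$. So there is an $L\ge1$, independent of $G$, such that $W\ge\frac12N-C_1\ell^2\,\mathbf 1_{B_L}\Pi_-$. Because $dr\,d\theta=\ell^2\sqrt\Delta\,dz$, this gives for small $\ell$
\begin{equation}\label{eq:deficit}
\tfrac12\|\xi\|_N^2\le\ip{\xi}{W\xi}+2C_1\ell^2\int_{B_L}|v|^2dz .
\end{equation}

To estimate the last integral we rewrite the equation. Put $p=\ell^2(E-\ka)$ and $q=\ell^2(E+\ka)$. From \eqref{eq:H} and \eqref{eq:W},
\[
\sqrt\Delta\,P_\ka(E)=\ell^{-1}\fd-\ell^{-2}V_+\Pi_+-V_-\Pi_-+\mathfrak b,\qquad \mathfrak b=m(r\beta+\cos\theta\,\beta')-eQrg,
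\]
where
\begin{align*}
V_+&=p\Big(g\big(1+\tfrac12r^2\big)+\frac{1-\frac12\cos^2\theta}{\sin\theta}\Big)+\frac q2\Big(gr^2-\frac{\cos^2\theta}{\sin\theta}\Big),\\
\ell^2V_-&=p\Big(g\big(1+\tfrac12r^2\big)-\frac{1-\frac12\cos^2\theta}{\sin\theta}\Big)+\frac q2\Big(gr^2+\frac{\cos^2\theta}{\sin\theta}\Big).
\end{align*}
Hence
\begin{equation}\label{eq:sys}
\fd v=V_+u+f_+,\qquad\fd u=V_-v+f_- ,
\end{equation}
with
\begin{equation}\label{eq:f}
f=f_++f_-=(\ell^2\Pi_++\ell\,\Pi_-)\big(\sqrt\Delta\,P_\ka(E)\xi-\mathfrak b\xi\big).
\end{equation}

Fix $K$ and let $\ell\to0$. In $C^1(B_K)$ we have $r=\ell x(1+O(\ell^2))$, $\cos\theta=-\ell y(1+O(\ell^2))$ and $\Delta=1+\ell^2(1+x^2)+O(\ell^3)$. Therefore
\[
g\big(1+\tfrac12r^2\big)=1-\tfrac12\ell^2+O(\ell^3),\qquad\frac{1-\frac12\cos^2\theta}{\sin\theta}=1+O(\ell^4).
\]
It follows that on $B_K$, with $\eta=C_K\ell$,
\begin{equation}\label{eq:V}
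V_+=2p+\cE_+,\qquad V_-=\tfrac12\big(q|z|^2-p\big)+\cE_-,\qquad|\cE_\pm|+|Z\cE_\pm|\le\eta\big(|p|+|q||z|^2\big).
\end{equation}
On $B_K$ we also have $\mathfrak b=O(\ell)$, and the eigenvalues of $N$ are $2+o(1)$ and $\ell^2(1+\frac12|z|^2+o(1))$. So for $\ell$ small, depending on $K$,
\begin{equation}\label{eq:dict}
\ell^2\cI_K\le3\|\xi\|_N^2,\qquad\int_{B_K}|f|^2dz\le C_K\ell^2\big(\|P_\ka(E)\xi\|^2_{N^{-1}}+\cI_K\big).
\end{equation}
None of these constants depends on $E$ or $\ka$. Everything so far also holds for complex $E$.

\subsection{The planar estimate}
\begin{lem}\label{lem:planar}
For every $L\ge1$ and $\ep>0$ there are $K>L$, $\eta>0$ and $C'$ with the following property. Let $p,q\in\RR$, let $V_\pm\in C^1(B_K)$ be real and satisfy \eqref{eq:V}, and let $u,v\in H^1(B_K)$ solve \eqref{eq:sys}. Then
\[
\int_{B_L}|v|^2\le\ep\,\cI_K+C'\int_{B_K}|f|^2 .
\]
\end{lem}

\begin{proof}
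In this proof $C$ denotes absolute constants, and norms refer to $dz$.

\emph{Case 1: $|q|\le\max(1,|p|)$.} Let $0<\nu<1$. For $K$ large there is a logarithmic cutoff $\phi\in C_c^\infty(B_K)$ with $0\le\phi\le1$, $\phi=1$ on $B_L$ and $\jz|\nabla\phi|\le\nu$. Take $\eta=\nu/K^2$, and put
\[
\omega=1+|p|+|q|,\qquad\cJ^2=\cI_K+\nu^{-2}K^4\int_{B_K}|f|^2 .
\]
Then $|\cE_\pm|+|Z\cE_\pm|\le\nu\omega$. The functions $\tilde u=\phi u$ and $\tilde v=\phi v$ solve \eqref{eq:sys} with the sources $\tilde f_+=\phi f_++[\fd,\phi]v$ and $\tilde f_-=\phi f_-+[\fd,\phi]u$, and
\begin{equation}\label{eq:src}
\|\jz^2\tilde f_+\|+\|\jz\tilde f_-\|\le C\nu\cJ .
\end{equation}
For compactly supported functions $\|\nabla\cdot\|=\|\fd\cdot\|$. Applied to $\tilde v$ and to $\jz^{-1}\tilde u$, this gives
\begin{equation}\label{eq:grad}
\|\nabla\tilde v\|\le(2|p|+C\nu\omega)\cJ,\qquad\|\jz^{-1}\nabla\tilde u\|\le C\omega\cJ .
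\end{equation}
In the plane $\|\tilde v\|^2=-\Re\ip{\tilde v}{Z\tilde v}$. Therefore
\begin{equation}\label{eq:small}
\|\tilde v\|^2\le(2|p|+C\nu\omega)\cJ^2 .
\end{equation}

A second bound comes from the virial identity
\begin{multline*}
\int(4V_++ZV_+)|\tilde u|^2+\int(ZV_--2V_-)|\tilde v|^2\\
=2\Re\ip{\tilde f_+}{(Z-1)\tilde u}+2\Re\ip{\tilde f_-}{(Z+2)\tilde v}.
\end{multline*}
To verify it, insert $\tilde f_+=\fd\tilde v-V_+\tilde u$ and $\tilde f_-=\fd\tilde u-V_-\tilde v$ on the right. The terms containing $\fd$ cancel, because $Z^*=-Z-2$ and $\fd Z=(Z+1)\fd$. The others give the left side after an integration by parts.

The term $q|z|^2$ drops out of $ZV_--2V_-$. So the left side equals $8p\|\tilde u\|^2+p\|\tilde v\|^2+O(\nu\omega\cJ^2)$. The right side is $O(\nu\omega\cJ^2)$ by \eqref{eq:src} and \eqref{eq:grad}. Thus
\begin{equation}\label{eq:large}
|p|\,\|\tilde v\|^2\le C\nu\omega\cJ^2 .
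\end{equation}
In the present case $\omega\le2+2|p|$. We use \eqref{eq:small} if $|p|\le\sqrt\nu$, and \eqref{eq:large} otherwise. Either way $\|\tilde v\|^2\le C\sqrt\nu\,\cJ^2$, and it remains to choose $\nu$ small.

\emph{Case 2: $|q|>\max(1,|p|)$.} Let $L_1\ge4$ be large and $\ep_1\le1/20$ small. Let $K_1,\eta_1$ be the constants that Case 1 assigns to $L_1,\ep_1$. Take $K=K_1+L+2$ and $\eta\le\min(\eta_1,K^{-2})$.

Put $\delta=\max(|p/q|^{1/2},|q|^{-1/3})<1$. Replace $u,v$ by $u(\delta\,\cdot),v(\delta\,\cdot)$, and replace $V_\pm,f$ by $\delta V_\pm(\delta\,\cdot),\delta f(\delta\,\cdot)$. Then \eqref{eq:sys} and \eqref{eq:V} hold on $B_{K/\delta}$, with $(p,q)$ replaced by $(\delta p,\delta^3q)$. Changing the sign of $v$ changes the signs of $p$ and $q$. So we may assume that the new parameters satisfy $q=\max(1,|p|)$. It suffices to prove, in the new variables and with norms over $B_{K/\delta}$, that
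\begin{equation}\label{eq:goal}
\int_{B_{L/\delta}}|v|^2\le\ep\|u\|^2+C'\|f\|^2 .
\end{equation}

For $|z|\ge2$ we have $V_-\ge\frac14q|z|^2$ and $|V_+|\le q(3+\eta|z|^2)$. Let $0\le\phi\le1$ be Lipschitz, with compact support in $\{2\le|z|<K/\delta\}$. Insert \eqref{eq:sys} into the identity
\[
\ip{\phi^2v}{\fd u}-\ip{\fd v}{\phi^2u}=\ip{[\fd,\phi^2]v}{u}.
\]
Dividing by $q\ge1$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:outer}
\int\phi^2|z|^2|v|^2\le C\int\big(\phi^2(1+\eta|z|^2)+|\nabla\phi|^2\big)|u|^2+C\|f\|^2 .
\end{equation}

First let $\phi=1$ on $3\le|z|\le K_1$, with support in $2\le|z|\le K_1+1$ and $|\nabla\phi|\le1$. Then \eqref{eq:outer} gives
\[
\cI_{K_1}\le C\big(\|u\|^2+\|f\|^2\big)+10\int_{B_3}|v|^2 .
\]
The new parameters fall under Case 1. Applying it, and absorbing the integral over $B_3$, we get
\[
\int_{B_{L_1}}|v|^2\le C\ep_1\|u\|^2+C'\|f\|^2 .
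\]
If $L/\delta>L_1$, apply \eqref{eq:outer} once more, with $\phi=\phi_0/|z|$. Here $\phi_0=1$ on $L_1\le|z|\le L/\delta$, with support in $L_1-1\le|z|\le L/\delta+1$ and $|\nabla\phi_0|\le1$. This gives
\[
\int_{L_1\le|z|\le L/\delta}|v|^2\le C(L_1^{-2}+\eta)\|u\|^2+C\|f\|^2 .
\]
Since $\eta\le L_1^{-2}$, the last two estimates imply \eqref{eq:goal} for large $L_1$ and small $\ep_1$. Finally we take the larger $K$, the larger $C'$ and the smaller $\eta$ from the two cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Apply the lemma with the $L$ of \eqref{eq:deficit} and with $\ep=1/(48C_1)$. Its hypothesis \eqref{eq:V} holds once $\ell$ is small. By \eqref{eq:deficit} and \eqref{eq:dict},
\[
\tfrac12\|\xi\|_N^2\le\ip{\xi}{W\xi}+\big(\tfrac18+C\ell^2\big)\|\xi\|_N^2+C\ell^4\|P_\ka(E)\xi\|_{N^{-1}}^2 .
\]
For small $\ell$ this is \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:unitary} (Unitary dynamics)}

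Define $\si_*$ by $C_1^2C_2\,\ell^4\si_*^2=\frac14$. It has the required form $c/\tau$.

Suppose that $\Phi$ and $\cP\Phi$ belong to $L^2(\RR;L^2)$. Take Fourier transforms in time in the weak form of the equation, for $\xi$ in a countable core of $\fH$. Since $\fH$ is self-adjoint, we find for almost every real $E$ that
\begin{equation}\label{eq:FT}
\hat\Phi(E)\in D(\fH),\qquad P(E)\hat\Phi(E)=\widehat{\cP\Phi}(E).
\end{equation}

(a) Let $\psi\in\cX_\si$ be a solution, with $0<\si\le\si_*$, and put $\Phi=\si^{1/2}e^{-\si|t|}\psi$. Then $\cP\Phi=i\si\,\mathrm{sgn}(t)\,W\Phi$. Apply \eqref{eq:key} to $\hat\Phi(E)$ and integrate over $E$. By Plancherel's theorem, conservation of charge and \eqref{eq:WN},
\[
\nn{\psi}_\si^2\le4[\psi,\psi]+C_2\ell^4C_1^2\si^2\nn{\psi}_\si^2\le4[\psi,\psi]+\tfrac14\nn{\psi}_\si^2 .
\]
Conversely, $[\psi,\psi]\le C_1\nn{\psi}_\si^2$ by \eqref{eq:WN}.

Now let $\psi\in\cH_G$. Its translates lie in $\cH_G$ and have the same charge, so \eqref{eq:equiv} holds for $\si=\si_*$. In particular $\sup_s\int_s^{s+1}\|\psi\|^2dt<\infty$. Hence $\psi\in\cX_\si$ for every $\si>0$, and \eqref{eq:equiv} follows in general. The solutions form a closed subspace of $\cX_{\si_*}$, so $\cH_G$ is complete. Translations are strongly continuous on $\cX_{\si_*}$ and preserve $[\cdot,\cdot]$. Stone's theorem gives the generator $H_G$, which acts as $i\p_t$.

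(b) Let $F=P(E)\xi$ and $\si=\Im E$. Then
\[
\si\ip{\xi}{W\xi}=-\Im\ip{\xi}{F},\qquad P(\Re E)\xi=F+i\si W\xi .
\]
So \eqref{eq:key}, at the energy $\Re E$, gives
\[
\|\xi\|_N^2\le4|\si|^{-1}\|\xi\|_N\|F\|_{N^{-1}}+2C_2\ell^4\|F\|_{N^{-1}}^2+\tfrac12\|\xi\|_N^2 .
\]
As $\ell^2\le c/|\si|$, this implies $\|\xi\|_N\le C|\si|^{-1}\|F\|_{N^{-1}}$. The same bound holds for $P(E)^*=P(\bar E)$. Hence $P(E)$ is invertible.

(c) Let $0<|\si|\le\si_*$. Conjugating $\cP$ with $e^{\si t}$ replaces $P(E)$ by $P(E+i\si)$ in \eqref{eq:FT}. By (b), for every $h\in e^{\si t}L^2(\RR;L^2)$ there is therefore exactly one $\Phi$ in the same space with $\cP\Phi=h$, and
\begin{equation}\label{eq:green}
\int e^{-2\si t}\|\Phi\|_N^2\,dt\le C\si^{-2}\int e^{-2\si t}\|h\|_{N^{-1}}^2\,dt .
\end{equation}
If $h$ has compact support, then $P(E)^{-1}\hat h(E)$ is holomorphic near each strip $\si\le\Im E\le\si_*$ with $\si>0$, and its $L^2$ norms on the horizontal lines in the strip are bounded. By Cauchy's theorem $\Phi$ does not depend on $\si\in(0,\si_*]$. This completes the proof. \qed

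\medskip
The next lemma turns approximate solutions into exact ones, and so supplies the elements of $\cH_G$. The construction preserves each azimuthal sector.

\begin{lem}\label{lem:correct}
Let $0<\si\le\si_*$, and suppose that $\Phi$ and $h=\cP\Phi$ belong to $\cX_\si$. Then there is $\psi\in\cH_G$ with
\[
\nn{\psi-\Phi}_\si\le C\si^{-1}\nn{N^{-1}h}_\si .
\]
\end{lem}
\begin{proof}
Solve $\cP\Phi_\pm=\mathbf 1_{\pm t>0}\,h$ in $e^{\pm\si t}L^2(\RR;L^2)\subset\cX_\si$. Put $\psi=\Phi-\Phi_+-\Phi_-$ and use \eqref{eq:green}.
\end{proof}

\section{Proof of Theorem \ref{thm:spec} (Spectrum and scattering)}\label{sec:spec}

We fix $G$ and $\ka$, and allow constants to depend on both. We write $H=H_{G,\ka}$ and $P=P_\ka$.

If $\psi$ has spectral support in a fixed compact set, then \eqref{eq:equiv} applies to all its time derivatives. Hence $\psi$ is smooth in $t$, and
\begin{equation}\label{eq:pointwise}
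\sup_t\|\psi(t)\|\le C[\psi,\psi]^{1/2},\qquad P(E)\psi(t)=W\big((H-E)\psi\big)(t).
\end{equation}

\subsection{Location of the spectrum}
The description of the eigenvectors follows from $H=i\p_t$. If $E\in\spec H$, take $\psi$ of charge $1$ with spectral support in $[E-\ep,E+\ep]$. Then $\ip{\psi(0)}{W\psi(0)}=1$ and $\|P(E)\psi(0)\|\le C\ep$. So $P(E)$ is not invertible.

For the converse we show that for real $E$
\begin{equation}\label{eq:dist}
\mathrm{dist}(E,\spec H)\le C\ep\qquad\text{if }\|\xi\|_N=1,\quad\|P(E)\xi\|_{N^{-1}}\le\ep,
\end{equation}
provided $\ep$ is small. Let $\si=C_3\ep$ with $C_3$ large. Lemma \ref{lem:correct} gives $\psi\in\cH_G$ with $\nn{\psi-e^{-iEt}\xi}_\si\le C/C_3$. Translation by $s\in[0,1/\si]$ has norm less than $3$ on $\cX_\si$, and it multiplies $e^{-iEt}\xi$ by $e^{-iEs}$. By \eqref{eq:equiv}, if $C_3$ is large enough, the vector $e^{-is(H-E)}\psi-\psi$ has at most half the norm of $\psi$ for all such $s$. So the mean of $e^{-is(H-E)}$ over these $s$ has norm at least $\frac12$. By the spectral theorem this norm is at most $2\si/\mathrm{dist}(E,\spec H)$. This proves \eqref{eq:dist}. Since $P(E)$ is self-adjoint, part (a) follows.

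We now separate variables. For real $E$,
\[
P(E)=\fB(E)+\mu\beta-U,\qquad\fB(E)=-i\al^3\p_r+g\,\fA(E),
\]
where
\[
\fA(E)=\fA-E\sin\theta\,\al^2+m\cos\theta\,\beta',\qquad\mu=mrg,\qquad U=g^2(E\varpi^2-\ka+eQr).
\]
The operator $\fA(E)$ has compact resolvent and anticommutes with $\al^3$ and $\beta$. So the eigenspaces of $\fA(E)^2$ are finite-dimensional and reduce $P(E)$. Also $\fB(E)$ anticommutes with $\beta$, and $\mu\to\pm m$, $U\to E$ as $r\to\pm\infty$.

If $|E|<m$ and $\xi$ is supported in $|r|>R$, it follows that $\|P(E)\xi\|\ge(m-|E|-O(1/R))\|\xi\|$. By local compactness, $P(E):\cD_\ka\to L^2_\ka$ is Fredholm. It is invertible at nearby non-real points. By the analytic Fredholm theorem and (a), the spectrum of $H$ in $(-m,m)$ consists of isolated eigenvalues of finite multiplicity.

Let $|E|\ge m$ and $k^2=E^2-m^2$. In an eigenspace of $\fA(E)^2$ choose $Y\ne0$ with $(k\al^3+m\beta)Y=EY$. Let $0\ne\phi\in C_c^\infty(1,2)$. Then $\xi=\phi(r/R)e^{ikr}Y$ satisfies $\|P(E)\xi\|=O(1/R)\|\xi\|$. Hence $E\in\spec H$.

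To find eigenvalues, let $\gamma=eQ+GMm>0$ and $E=m-\gamma/R$. In an eigenspace of $\fA(m)^2$ choose $Y\neq0$ with $\beta Y=Y$, and put
\[
\xi_0=\phi\big(R^{-3/4}(r-R)\big)Y,\qquad\xi=\xi_0+\frac1{2m}\fB(m)\xi_0 .
\]
Then $\|\fB(m)^j\xi_0\|=O(R^{-3j/4})\|\xi_0\|$ for $j=1,2$. On the support of $\xi$,
\[
\mu-U=\frac\gamma R-\frac\gamma r+O(R^{-2})=O(R^{-5/4}),\qquad\mu+U=2m+O(R^{-1}),
\]
and $\fB(E)-\fB(m)=O(R^{-2})$. Since $\beta\fB(m)\xi_0=-\fB(m)\xi_0$, the two terms of order $R^{-3/4}$ in $P(E)\xi$ cancel, and $\|P(E)\xi\|=O(R^{-5/4})\|\xi\|$. By \eqref{eq:dist} there is spectrum within $O(R^{-5/4})$ of $m-\gamma/R$ for every large $R$. So eigenvalues accumulate at $m$ from below.

\subsection{Local decay and absolute continuity}
\begin{lem}\label{lem:lap}
Let $J\subset\{|E|>m\}$ be compact and $R\ge1$. For $E\in J$, $\xi\in\cD_\ka$ and $F=P(E)\xi$,
\[
\|\mathbf 1_{|r|<R}\,\xi\|^2\le C\big(\|F\|\|\xi\|+\|F\|^2\big).
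\]
The same holds with $W_1$ in place of $W$.
\end{lem}
\begin{proof}
Replacing $W$ by $W_1$ only changes $U$ on a compact set, so we treat both cases together. It suffices to prove the bound on each eigenspace $\fA(E)^2=\la^2$, with $C$ independent of $\la\ge0$. There the equation reads
\[
\xi'=i\al^3(S\xi+F),\qquad S=U-\mu\beta-g\fA(E),
\]
and it implies
\[
(\xi^\dagger S\xi)'=\xi^\dagger S'\xi+2\Re\big((S\xi)^\dagger i\al^3F\big),\qquad\big|(|\xi|^2)'\big|\le2|S||\xi|^2+2|F||\xi| .
\]
On $|r|\ge C_4(1+\la)$, with $C_4$ large, $S$ is uniformly definite and bounded, and $\int|S'|\,dr\le C$. Integrate the first identity from $\pm\infty$. Gronwall's inequality gives $|\xi(r)|^2\le C\|F\|\|\xi\|$ in this region. For bounded $\la$ the second inequality extends this bound to all $r$, and we are done.

Let $\la$ be large, and let $c_1>0$ be small and fixed. On $|r|\ge c_1\la$ the matrix $S$ is still bounded, so the second inequality gives
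\[
\sup_{|r|\ge c_1\la}|\xi(r)|^2\le e^{C\la}\|F\|\|\xi\| .
\]
On $|r|\le c_1\la+1$ we have $|U|+|\mu|\le\la g/4$. The computation \eqref{eq:square} shows that $\|\fB(E)\xi_1\|\ge\frac34\la\|g\xi_1\|$ on our eigenspace. Hence $\|P(E)\xi_1\|\ge\frac12\la\|g\xi_1\|$ if $\xi_1$ is supported in $|r|\le c_1\la+1$.

We take $\xi_1=\phi_0\phi_1\xi$. Here $\phi_0=\min(1,(R/|r|)^{c_1\la})$, and $\phi_1$ decreases linearly from $1$ to $0$ on $c_1\la\le|r|\le c_1\la+1$. For small $c_1$ we have $|\phi_0'|\le\frac14\la g\phi_0$. Therefore
\[
\tfrac14\la\|g\phi_0\phi_1\xi\|\le\|F\|+2\Big(\frac R{c_1\la}\Big)^{c_1\la}e^{C\la}\big(\|F\|\|\xi\|\big)^{1/2}.
\]
The coefficient on the right is bounded in $\la$, and $\phi_0\phi_1=1$ on $|r|<R$.
\end{proof}

We use Kato's theory of smooth operators \cite[Theorems XIII.23 and XIII.25]{RS}. It says that if $A$ is bounded and $\|A\mathbf 1_I(H)\|^2\le C|I|$ for all intervals $I$, then $\int\|Ae^{-itH}\psi\|^2dt\le2\pi C\|\psi\|^2$, and the range of $A^*$ lies in the absolutely continuous subspace.

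Restrict $H$ to the spectral subspace of $J$, and let $A_R\psi=\mathbf 1_{|r|<R}\,\psi(0)$. By \eqref{eq:pointwise} and Lemma \ref{lem:lap}, Kato's condition holds. Thus for $\psi$ with spectral support in $J$,
\begin{equation}\label{eq:decay}
\int_\RR\|\mathbf 1_{|r|<R}\,\psi(t)\|^2dt\le C[\psi,\psi].
\end{equation}
The analogous bound holds for $H_1$. If $A_R\psi=0$ for all $R$, then $[\psi,\psi]=0$. So the ranges of the $A_R^*$ span a dense subspace, and the spectrum in $J$ is absolutely continuous. This completes the proof of (b).

\subsection{The wave operators}
Let $\psi$ have spectral support in a compact set $J\subset\{|E|>m\}$. Choose a real $b\in C_c^\infty(\{|E|>m\})$ equal to $1$ on $J$. From \eqref{eq:dirac},
\begin{equation}\label{eq:duhamel}
\p_t\big(e^{itH_1}\psi(t)\big)=e^{itH_1}W_1^{-1}\chi\,\p_t\psi(t),
\end{equation}
and $\chi\p_t\psi\in L^2(\RR;L^2)$ by \eqref{eq:decay}. The dual of \eqref{eq:decay} for $H_1$ now shows that $e^{itH_1}b(H_1)\psi(t)$ converges as $t\to\pm\infty$.

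Equation \eqref{eq:duhamel} also gives $\psi(t+s)-e^{-isH_1}\psi(t)\to0$ for each $s$. Integrate this against the Fourier transform of $b$, and use $b(H)\psi=\psi$. The result is $\psi(t)-b(H_1)\psi(t)\to0$. Hence the limits
\[
\Omega_\pm\psi:=\lim_{t\to\pm\infty}e^{itH_1}\psi(t)\in\cH_1^{\rm sc}
\]
exist. We have $\ip{\psi(t)}{W_1\psi(t)}=[\psi,\psi]+\ip{\psi(t)}{\chi\psi(t)}$, and the last term is integrable in $t$. So $\Omega_\pm$ are isometric. They intertwine the two groups. By density and \eqref{eq:equiv} they extend to $\cH_G^{\rm sc}$, summed over all $\ka$, with the asymptotic property stated in (c).

Suppose that $\Omega_+$ is not onto. The orthogonal complement of its range is invariant. It therefore contains a unit vector $f$ that lies in one sector and has spectral support in some compact $J$ as above. Put $\Phi(t)=e^{-itH_1}f$. Then $\cP\Phi=i\chi\p_t\Phi\in L^2(\RR;L^2)$.

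Lemma \ref{lem:correct} gives a bounded family $\psi_s\in\cH_G$ with $\psi_s-\Phi(\cdot+s)\to0$ in $\cX_{\si_*}$ as $s\to\infty$. Put $\tilde\psi_s=b(H)\psi_s$. Integrating against the Fourier transform of $b$, and using \eqref{eq:equiv} for the tails, we get $\tilde\psi_s(0)-\Phi(s)\to0$. By \eqref{eq:duhamel},
\[
0=\ip{\Phi(s)}{W_1\Omega_+\tilde\psi_s}=\ip{\Phi(s)}{W_1\tilde\psi_s(0)}+\int_0^\infty\ip{\Phi(t+s)}{\chi\,\p_t\tilde\psi_s(t)}\,dt .
\]
The first term on the right tends to $1$. The second tends to $0$, by \eqref{eq:decay} for both dynamics. This contradiction shows that $\Omega_+$ is onto. The proof for $\Omega_-$ is the same. \qed

\section{Proof of Theorem \ref{thm:limit} (The zero-gravity limit)}

Here and in the next section we use the theory of Gohberg and Sigal \cite{GS}. It concerns holomorphic families $P(E)$ of Fredholm operators that are invertible off a discrete set. The multiplicity of a point of non-invertibility is the total length of a canonical system of Jordan chains. For $P_\ka$ this is the multiplicity defined in section 2. Multiplicities add under products. If two such families satisfy $\|P^{-1}(\tilde P-P)\|<1$ on a circle, they have the same total multiplicity inside it.

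Fix $\ka$ and put $P_0(E)=\fH_0-EW_0:\cD_\ka\to L^2_\ka$. Let $\Im E\ne0$. Adding a compactly supported function to $W_0$ makes it uniformly positive, so $P_0(E)$ is a compact perturbation of an invertible operator. It is injective because $W_0>0$ almost everywhere. Hence it is invertible. The symmetric operator $H_{0,\ka}$ thus has the everywhere defined resolvent $P_0(E)^{-1}W_0$, and so it is self-adjoint.

From \eqref{eq:H} and \eqref{eq:W},
\begin{equation}\label{eq:OG}
\|\fH_\ka-\fH_0\|_{\cD_\ka\to L^2_\ka}+\|W-W_0\|=O(G).
\end{equation}

(a) Let $f\in D(H_{0,\ka}^2)$. Then
\[
\Phi(t):=e^{-itH_0}f=P_0(i)^{-1}W_0\,e^{-itH_0}(H_0-i)f
\]
and $\p_t\Phi(t)$ are bounded in $\cD_\ka$. By \eqref{eq:OG} and $N\ge\ell^2$, we have $\|\cP\Phi(t)\|_{N^{-1}}=O(\sqrt G)$ uniformly in $t$. Lemma \ref{lem:correct} with $\si=1$ gives $\psi_G\in\cH_G$ with $\nn{\psi_G-\Phi}_1=O(\sqrt G)$. By \eqref{eq:WN},
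\[
[\psi_G,\psi_G]=\int e^{-2|t|}\ip{\psi_G}{W\psi_G}\,dt\longrightarrow\|f\|^2_{\mathsf H}.
\]
Finite sums of such $f$ are dense in $\mathsf H$, and a diagonal argument gives (a).

(b) The argument of section \ref{sec:spec} shows that $P_0(E)$ is Fredholm for $|E|<m$. At a real point $E_0$, a Jordan chain $P_0(E_0)\xi_0=0$, $P_0(E_0)\xi_1=W_0\xi_0$ would force $\ip{\xi_0}{W_0\xi_0}=0$. So there are no such chains, and the poles of $P_0(E)^{-1}$ in the gap are simple.

By \eqref{eq:OG}, in a complex neighborhood of the given interval we have $\|P_0^{-1}(P_\ka-P_0)\|\le\frac12$ outside the open discs of radius $C'G$ about the poles, if $C'$ is large. Hence $P_\ka$ is invertible outside these discs, and it has the same total multiplicity as $P_0$ in each of them. Its points of non-invertibility there are real by Theorem \ref{thm:unitary}(b). They carry no Jordan chains of length two, by \eqref{eq:key}. Theorem \ref{thm:spec}(a) finishes the proof. \qed

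\begin{rem}
We defined $H_0$ through its domain because bispinors that vanish near the ring do not form a core for it. This differs from the essential self-adjointness statement in \cite{KT}, which we have not used. The cause is that $W_0\Pi_-$ vanishes like $d^2$, where $d$ is the distance to the ring in the $(r,\theta)$ plane.

Indeed, let $\xi\in D(H_{0,\ka})$, and write the $\Pi_-$ component of $\fH_0\xi=W_0H_0\xi$ in the coordinates $(\operatorname{arsinh}r,\theta)$. It shows that $d^{-1}\fd\,\Pi_+\xi$ is bounded in $L^2_{\rm loc}$ by the graph norm. The fundamental solution of $\fd$ is $O(1/d)$, so the value of $\Pi_+\xi$ at the ring is continuous in the graph norm. This value is not always zero, since $D(H_{0,\ka})$ contains every smooth, compactly supported $\xi=\Pi_+\xi$ that is constant near the ring. Theorem \ref{thm:limit} shows that gravity selects the self-adjoint extension whose eigenvalues are computed in \cite{KT,KLT}.
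\end{rem}

\section{Proof of Theorem \ref{thm:weyl} (Growing modes)}

Fix $\ka$ and write $P=P_\ka$. For part (a) we compare $P$ with a model on a torus whose unstable frequencies solve a self-adjoint problem. The principle that lower-order terms do not affect such eigenvalue asymptotics goes back to Keldysh; see \cite{Mar}.

We use the Schatten norm $\|\cdot\|_3$ and the regularized determinant $\det_3$ \cite[Chapter 9]{Sim}. It satisfies $\log|\det_3(1+\cK)|\le C\|\cK\|_3^3$ and
\begin{equation}\label{eq:dlog}
\frac d{ds}\log{\det}_3(1+\cK_s)=\tr\Big[(1+\cK_s)^{-1}\cK_s^2\,\frac{d\cK_s}{ds}\Big].
\end{equation}
For a holomorphic family, the order of a zero of $\det_3(1+\cK)$ is the multiplicity of $1+\cK$.

\subsection{Two determinants}
The set $\overline\cT=\{w_-\le0\}$ is compact in $\RR\times(0,\pi)$, and $dw_-\ne0$ on its boundary. To see the latter, note that $w_-$ is a positive multiple of $\varpi^4-\Delta\sin^2\theta$. The $\theta$-derivative of this function vanishes only at $\theta=\pi/2$. There the function equals $r^4+r^2+2GMr-GQ^2$, which is strictly convex and somewhere negative, and so has simple zeros.

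Let $\mathcal O\supset\overline\cT$ be an open rectangle with compact closure in the strip. Choose a real $\phi\in C_c^\infty(\mathcal O)$ such that $w_2:=w_-+\phi^2$ has a positive lower bound. Put
\[
X=\phi\,\Pi_-,\qquad P_2(E)=P(E)-EX^2 .
\]
Regard $\mathcal O$ also as a subset of a large flat torus. Extend $g=g(r)$ and $w_\pm$ smoothly to the torus, so that they are positive off $\mathcal O$. On the torus define
\[
\tilde\fH=-i\al^3\p_r-ig\al^1\p_\theta+\beta,\qquad\tilde P(E)=\tilde\fH-EW,\qquad\tilde P_2(E)=\tilde P(E)-EX^2 .
\]
The operator $\tilde\fH$ is elliptic and self-adjoint. It anticommutes with $\al^2$, and $\tilde\fH^2\ge1$.

Since $W+X^2$ is uniformly positive, $P_2$ and $\tilde P_2$ are invertible for $\Im E>0$, with inverses of norm $O(1/\Im E)$. On $L^2(\mathcal O)$ define
\[
\cK(E)=EXP_2(E)^{-1}X,\qquad\tilde\cK(E)=EX\tilde P_2(E)^{-1}X .
\]
Let $j\in C_c^\infty(\mathcal O)$ equal $1$ on the support of $\phi$. The operator $\mathfrak c=P_2j-j\tilde P_2$ is bounded and independent of $E$, and
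\[
P_2^{-1}X=(j-P_2^{-1}\mathfrak c)\tilde P_2^{-1}X .
\]

Let $|E|\ge1$ and $\Im E\ge\ep|E|$. The $k$-th eigenvalue of the elliptic self-adjoint operator $(W+X^2)^{-1/2}\tilde\fH(W+X^2)^{-1/2}$, in order of modulus, has size $\sqrt k$. Hence $\|\tilde P_2^{-1}\|_3^3\le C\sum_k(\sqrt k+|E|)^{-3}\le C/|E|$. It follows that
\begin{equation}\label{eq:K}
\|\cK\|_3+\|\tilde\cK\|_3\le C|E|^{2/3},\qquad\|\cK-\tilde\cK\|\le C|E|^{-1},\qquad\|\cK-\tilde\cK\|_3\le C|E|^{-1/3}.
\end{equation}

The functions $D=\det_3(1+\cK)$ and $\tilde D=\det_3(1+\tilde\cK)$ are holomorphic in the upper half plane. We have $P=P_2(1+EP_2^{-1}X^2)$, and $EP_2^{-1}X^2$ has the same nonzero eigenvalues as $\cK$. So $P(E)$ is Fredholm of index zero, and the zeros of $D$ are the unstable frequencies, with their multiplicities. By \eqref{eq:K}, in each sector as above,
\begin{equation}\label{eq:upper}
\log|D(E)|\le C|E|^2,\qquad\log|\tilde D(E)|\le C|E|^2 .
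\end{equation}

\subsection{Comparison off the imaginary axis}
\begin{lem}\label{lem:compare}
Let $\arg E$ stay in a compact subset of $(0,\frac\pi2)\cup(\frac\pi2,\pi)$. For large $|E|$, neither $D$ nor $\tilde D$ vanishes, and $\log|D(E)|-\log|\tilde D(E)|=O(|E|^{5/3})$.
\end{lem}
\begin{proof}
We first show that $\|\tilde P(E)^{-1}\|\le C|E|^{-1/3}$. Let $\|\xi\|=1$ and $F=\tilde P(E)\xi$, and suppose that $\|F\|=\nu^2|E|^{1/3}$ with $0\le\nu\le1$. With $u=\Pi_+\xi$ and $v=\Pi_-\xi$,
\[
\tilde\fH v-Ew_+u=\Pi_+F,\qquad\tilde\fH u-Ew_-v=\Pi_-F .
\]
Pairing these equations with $u$ and $v$ gives $\bar E\int w_+|u|^2-E\int w_-|v|^2=O(\|F\|)$. The numbers $E/|E|$ and $\bar E/|E|$ are uniformly linearly independent over $\RR$. Hence $\|u\|\le C\nu|E|^{-1/3}$. The first equation then gives $\|v\|_{H^1}\le C\nu|E|^{2/3}$.

Put $\delta=|E|^{-2/3}$, and pair the second equation with $w_-v/(|w_-|+\delta)$. This function has $H^1$ norm at most $C|E|^{2/3}$. Therefore
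\[
\tfrac12\delta|E|\int_{|w_-|>\delta}|v|^2\le C|E|^{2/3}\|u\|+\|F\|\le C\nu|E|^{1/3}.
\]
Because $dw_-\ne0$ on $\{w_-=0\}$, integration along a transversal vector field gives
\[
\|v\|^2\le C\int_{|w_-|>\delta}|v|^2+C\delta^2\|v\|_{H^1}^2\le C\nu .
\]
So $1=\|u\|^2+\|v\|^2\le C\nu$, and $\nu$ is bounded below. As $\tilde P(E)$ has index zero, the claimed bound follows.

Now $(1+\tilde\cK)^{-1}=1-EX\tilde P^{-1}X=O(|E|^{2/3})$. Let $\cK_s=\tilde\cK+s(\cK-\tilde\cK)$ for $0\le s\le1$. By \eqref{eq:K} and a Neumann series, $(1+\cK_s)^{-1}=O(|E|^{2/3})$ for large $|E|$. So the right side of \eqref{eq:dlog} is $O(|E|^{2/3}|E|^{4/3}|E|^{-1/3})$. Integrating over $s$ proves the lemma.
\end{proof}

\subsection{The model}
On the range of $\Pi_-$ consider the positive elliptic operator $\cL=\tilde\fH w_+^{-1}\tilde\fH$. Define
\[
T=\cL^{-1/2}w_-\cL^{-1/2},\qquad T_2=\cL^{-1/2}w_2\cL^{-1/2},\qquad\cR=(1-E^2T_2)^{-1}.
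\]
Eliminating the $\Pi_+$ component gives $\tilde\cK=E^2\phi(\cL-E^2w_2)^{-1}\phi$ on the range of $\Pi_-$. Hence $\tilde D=\det_3(1+A)$, where
\[
A=E^2(T_2-T)\cR,\qquad1+A=(1-E^2T)\cR .
\]
The operator $T$ is compact and self-adjoint. So the zeros of $\tilde D$ in the upper half plane are the numbers $i|t_k|^{-1/2}$, where $t_k$ runs through the negative eigenvalues of $T$, with multiplicity.

We use the following theorem of Birman and Solomyak \cite{BS}; see also \cite{Pon}. Let $T$ be a self-adjoint classical pseudodifferential operator of order $-2$ in a Hermitian vector bundle over a closed surface. Let $n$ be the function on the cotangent bundle that counts the eigenvalues of the principal symbol below $-1$. Then $T$ has $(2\pi)^{-2}\Lambda^2\int n+o(\Lambda^2)$ eigenvalues below $-\Lambda^{-2}$.

Our $T$ acts in a bundle of rank two, with principal symbol $w_+w_-/(k_r^2+g^2k_\theta^2)$. So $\tilde D$ has $\mathcal A\Lambda^2+o(\Lambda^2)$ zeros with $|E|\le\Lambda$, where
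\[
\mathcal A=\frac1{2\pi}\iint_\cT\frac{|w_+w_-|}g\,dr\,d\theta .
\]
This is the coefficient in \eqref{eq:weyl}.

We also need a lower bound for $\tilde D$ on one ray. Let $\arg E=\pi/4$, so that $E^2$ is imaginary. We have
\[
T_2-T=\big(\cL^{-1/2}\phi^2w_2^{-1}\cL^{1/2}\big)T_2,
\]
and the operator in parentheses is bounded, being of order zero. The $k$-th eigenvalue of $T_2$ is $O(1/k)$. Hence $\|A\|_3^3\le C\sum_k\min(1,|E|^2/k)^3\le C|E|^2$. Since $E\p_EA=2A\cR$, formula \eqref{eq:dlog} gives
\[
E\p_E\log\tilde D=2\tr\big[(1-E^2T)^{-1}A^3\big]=O(|E|^2).
\]
Integrating along the ray, and using Lemma \ref{lem:compare}, we obtain
\begin{equation}\label{eq:lower}
\log|\tilde D(E)|\ge-C|E|^2,\qquad\log|D(E)|\ge-C|E|^2\qquad(\arg E=\pi/4,\ |E|\text{ large}).
\end{equation}

\subsection{The Weyl law}
Consider the subharmonic functions $\Lambda^{-2}\log|D(\Lambda\zeta)|$ and $\Lambda^{-2}\log|\tilde D(\Lambda\zeta)|$ on $\Im\zeta>0$, as $\Lambda\to\infty$. By \eqref{eq:upper} they are locally uniformly bounded above. By \eqref{eq:lower} they are bounded below at one point. Such families are precompact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. By Lemma \ref{lem:compare} their difference tends to zero pointwise off the imaginary axis, and hence in $L^1_{\rm loc}$.

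Now apply the Laplacian. The measures $\Lambda^{-2}\sum\delta_{E/\Lambda}$, summed over the zeros of $D$, have the same vague limit as those for $\tilde D$. This limit is $2\mathcal A\,s\,ds$ on the half line $\zeta=is$. So $D$ has $(\frac34\mathcal A+o(1))\Lambda^2$ zeros with $\Lambda/2<|E|\le\Lambda$ and $\Im E\ge\ep|E|$. Summing over dyadic shells gives \eqref{eq:weyl}. The statement about $\arg E$ is contained in Lemma \ref{lem:compare}. This proves (a).

\begin{rem}\label{rem:bh}
The proof applies without change if $Q=0<M$. It also applies to the region $r<r_-$ of a rotating Kerr--Newman black hole, where $r_-$ is the smallest zero of $\Delta$. There one multiplies \eqref{eq:dirac} by $\Delta/\varpi^2$ and works in $L^2(dr_*\,d\theta)$, where $dr_*=\varpi^2dr/\Delta$ and $r_*$ ranges over $\RR$. The operator is again $-i\al^3\p_{r_*}+g\fA$ plus a bounded symmetric term, now with $g=\sqrt\Delta/\varpi^2$ and $w_\pm=1\pm ag\sin\theta$. The resulting coefficient is again that of \eqref{eq:weyl}.
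\end{rem}

\subsection{The slowest growing modes}
We prove (b), in the notation of section \ref{sec:key}. Put $E=\zeta/\ell^2$, so that $p-\zeta$ and $q-\zeta$ tend to zero with $G$. The limit of \eqref{eq:sys} with $f=0$ is
\begin{equation}\label{eq:osc}
\fd v=2\zeta u,\qquad\fd u=\tfrac12\zeta(|z|^2-1)v\qquad\text{on }\RR^2 .
\end{equation}
It is equivalent to $-\nabla^2v=\zeta^2(|z|^2-1)v$ together with $u=\fd v/2\zeta$.

Let $\Im\zeta\ne0$, and consider a solution with $u\in L^2$, $\jz v\in L^2$ and $v\ne0$. Then $\|\nabla v\|^2=\zeta^2\int(|z|^2-1)|v|^2$. So $\zeta^2=-\omega^2$ with $\omega>0$, and
\[
(-\nabla^2+\omega^2|z|^2)v=\omega^2v .
\]
The eigenvalues of this harmonic oscillator are $2n\omega$, $n=1,2,\dots$. Thus such solutions exist exactly when $\zeta=\pm2in$, and they are Schwartz functions.

Let $\Gamma$ be a compact subset of the open upper half plane that avoids the points $2in$. We claim that for small $G$
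\begin{equation}\label{eq:apriori}
\|\xi\|_N\le C_\Gamma\,\ell^2\,\|P(\zeta/\ell^2)\xi\|_{N^{-1}}\qquad\text{if }\zeta\in\Gamma\text{ or }\bar\zeta\in\Gamma .
\end{equation}
Otherwise there is a sequence $G\to0$ along which $\zeta$ converges, $\|\xi\|_N=\ell$, and $\|P\xi\|_{N^{-1}}=o(1/\ell)$. The imaginary part of $\ip{\xi}{P\xi}$ shows that $\ip{\xi}{W\xi}=o(\ell^2)$. By \eqref{eq:deficit}, $\int_{B_L}|v|^2$ is bounded below. By \eqref{eq:dict}, for each $K$ we have $\cI_K\le3$ eventually, and $f\to0$ in $L^2(B_K)$. By elliptic regularity a subsequence of $(u,v)$ converges in $L^2_{\rm loc}$. The limit solves \eqref{eq:osc}, with $u\in L^2$, $\jz v\in L^2$ and $v\ne0$. This is impossible. So \eqref{eq:apriori} holds, and $P(\zeta/\ell^2)$ is invertible for $\zeta\in\Gamma$.

Now suppose that, along a sequence $G\to0$, a small closed disc about $2in$ contains no number $\tau E$ with $E$ unstable. Then $P(\zeta/\ell^2)^{-1}$ is holomorphic on the disc. Apply \eqref{eq:apriori} on the boundary circle $\Gamma$. By the maximum principle it also holds at $\zeta=2in$.

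Given $\ep>0$, cut off a solution of \eqref{eq:osc} with $\zeta=2in$. This gives $u,v\in C_c^\infty(\RR^2)$, with $\int|u|^2dz=1$, that solve \eqref{eq:osc} up to an error of $L^2$ norm at most $\ep$. For $\xi=u+v/\ell$ and small $G$ we have $\|\xi\|_N\ge\ell$. By \eqref{eq:f} and \eqref{eq:V}, $\|P(2in/\ell^2)\xi\|_{N^{-1}}\le C\ep/\ell$, with $C$ independent of $\ep$. For small $\ep$ this contradicts \eqref{eq:apriori}. The proof of Theorem \ref{thm:weyl} is complete. \qed

\section{Summary and Outlook}

For weak gravity, the closed timelike curves of the naked Kerr--Newman spacetime do not prevent a unitary quantum mechanics of the Dirac electron. They produce runaway solutions, whose growth rates are at least of order $a/GQ^2$. The solutions that do not run away form a Hilbert space, and the zero-gravity theory of \cite{KT} is the limit of their dynamics. The following questions remain open.

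\begin{itemize}
\item\textbf{Problem 1}: Find the exact set of parameters for which the charge is positive on all bounded solutions. Our proof needs $G$ small and $Q\ne0$. For the Kerr metric the ring lies on the boundary of the time machine, and the planar model is different.

\item\textbf{Problem 2}: Characterize the elements of $\cH_G$ by data at a finite time. Can the bispinor be prescribed freely on the spacelike part of the slice $t=0$?

\item\textbf{Problem 3}: Treat magnetic moments different from $Qa$. This is the second part of Problem 7 of \cite{KT}, and it requires a suitable family of spacetimes to begin with.
\end{itemize}

\end{document}
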